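\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\numberwithin{equation}{section}

\title{A short proof of Cheltsov's theorem on factorial hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{The ground field is $\mathbb{C}$. Curves are reduced, but they may be reducible.}

\begin{document}

\begin{abstract}
We give an elementary proof of Cheltsov's theorem on the conditions
that a finite subset of $\mathbb{P}^{n}$ imposes on forms. This theorem
implies that a nodal hypersurface in $\mathbb{P}^{4}$ of degree $d$
with fewer than $(d-1)^{2}$ nodes is factorial. The same proof answers
a question of Picoco.
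\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

If two plane curves of degree $\mu\geqslant 2$ meet in $\mu^{2}$
distinct points, then these points impose dependent conditions on
forms of degree $2\mu-3$ by the Cayley--Bacharach theorem. Cheltsov
showed that a smaller set, in a projective space of any dimension, can
do so only if many of its points lie on a curve of small degree. We
give a new proof of this result.

\begin{theorem}[{\cite[Theorem~1.1]{Ch10}}]
\label{theorem:main}
Fix integers $n\geqslant 2$ and $\mu\geqslant 2$. Suppose that a
finite set $\Sigma\subset\mathbb{P}^{n}$ satisfies
\begin{itemize}
\item $|\Sigma|<\mu^{2}$,
\item $|\Sigma\cap C|\leqslant\mu\deg(C)$ for every curve
$C\subset\mathbb{P}^{n}$ with $\deg(C)\leqslant\mu-1$.
\end{itemize}
Then the conditions imposed by $\Sigma$ on forms of degree $2\mu-3$
are linearly independent.
\end{theorem}

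Its main application concerns a hypersurface $X\subset\mathbb{P}^{4}$
of degree $d\geqslant 3$ whose only singularities are nodes (ordinary
double points). Such a threefold is called factorial if all its Weil
divisors are Cartier.

\begin{remark}
\label{remark:factoriality}
By a standard criterion (see \cite{Ha70}, \cite{Di90}), the threefold
$X$ is factorial if and only if its nodes impose independent
conditions on forms of degree $2d-5$.
\end{remark}

\begin{example}[see \cite{Ch10}]
\label{example:plane}
A general hypersurface of degree $d$ through a plane in
$\mathbb{P}^{4}$ is nodal, has $(d-1)^{2}$ nodes, and is not
factorial.
\end{example}

So the bound in the next theorem is sharp. We recall Cheltsov's
deduction of it from Theorem~\ref{theorem:main}.

\begin{theorem}[\cite{Ch10}]
\label{theorem:factorial}
If $X$ has fewer than $(d-1)^{2}$ nodes, then it is factorial.
\end{theorem}

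\begin{proof}
Let $C\subset\mathbb{P}^{4}$ be a curve. The partial derivatives of
the equation of $X$ cut out the finite set $\mathrm{Sing}(X)$, so
their general linear combination vanishes on no component of~$C$. By
B\'ezout's theorem, the curve $C$ passes through at most
$(d-1)\deg(C)$ nodes. Now apply Theorem~\ref{theorem:main} with
$\mu=d-1$, and use Remark~\ref{remark:factoriality}.
\end{proof}

The proof of Theorem~\ref{theorem:main} in \cite{Ch10} projects
$\Sigma$ to $\mathbb{P}^{3}$ and to $\mathbb{P}^{2}$, splits it into
pieces, and treats the pieces with the base point freeness theorem of
\cite{Be83}, \cite{DaGe88} and the Cayley--Bacharach theorem of
\cite{DaGeOr85}. Kloosterman \cite{Kl} found a much shorter proof of
Theorem~\ref{theorem:factorial}, which rests on Macaulay's growth
theorem and Gotzmann's persistence theorem (cf.~\cite{BiGeMi94}). It
uses that the nodes are cut out by forms of degree $d-1$, and
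Theorem~\ref{theorem:main} has no such hypothesis.

The proof below needs none of these results, and it has no projections
and no division into cases. We estimate the degree of one determinant,
and then we obtain a curve from the matrix of this determinant. Besides
linear algebra and the Leibniz rule, we use only the Nullstellensatz
and the description of dimension and degree by general hyperplane
sections. The same argument gives the following result.

\begin{theorem}
\label{theorem:Picoco}
Let $m$ and $h$ be positive integers, and let
$\Gamma\subset\mathbb{P}^{n}$ be a non-empty finite set such that
\begin{itemize}
\item $|\Gamma|<h(m+3-h)$,
\item for every $P\in\Gamma$, each form of degree $m$ vanishing on
$\Gamma\setminus P$ vanishes at $P$.
\end{itemize}
Then $\Gamma$ lies on a curve of degree at most $h-1$.
\end{theorem}

This answers \cite[Question~1.1]{Pi}. It was known for $n=2$ by
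\cite{LoPi95} and for $h\leqslant 5$ by \cite{Pi}, and an asymptotic
version for $m\gg h$ is proved in \cite{Ba}.

\begin{remark}
\label{remark:credit}
We borrow two ideas from other subjects.
\begin{itemize}
\item A moment matrix whose rank stops growing yields commuting
matrices. This is the mechanism of the flat extension theorem of Curto
and Fialkow (see \cite{CuFi96}, \cite{LaMo09}), and we use it in
Lemma~\ref{lemma:commute}.
\item The points where a moving hyperplane meets a fixed curve satisfy
the shock wave equation, and they can be recovered from a Hankel matrix
of traces. This comes from the work on the converse of Abel's theorem
(see \cite{Gr76}, \cite{HePa99}, \cite{We07}).
Lemma~\ref{lemma:derivatives} is a matrix form of that equation.
\end{itemize}
Everything that we need from these sources is proved below.
\end{remark}

\section{The proof}
\label{section:proof}

Put $m=2\mu-3$, and assume that a set $\Sigma$ as in
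Theorem~\ref{theorem:main} imposes dependent conditions on forms of
degree $m$. Choose an affine chart $\mathbb{C}^{n}\supset\Sigma$ with
coordinates $x=(x_{1},\ldots,x_{n})$. Then there are a non-empty subset
$\Gamma\subseteq\Sigma$ and non-zero numbers $c_{P}\in\mathbb{C}$ such
that
\begin{equation}
\label{equation:relation}
\sum_{P\in\Gamma}c_{P}f(P)=0\quad\text{for every } f\in\mathbb{C}[x]
\text{ with }\deg(f)\leqslant m.
\end{equation}
We will find $k\leqslant\mu-1$ such that $|\Gamma|>\mu k$ and $\Gamma$
lies on a curve of degree at most $k$.

Let $a=(a_{0},\ldots,a_{n})$ be new variables, and let
$K=\mathbb{C}(a)$. For $f\in\mathbb{C}[x]$, put
$$
L(f)=\sum_{P\in\Gamma}\frac{c_{P}f(P)}{\ell(P)}\in K,
\qquad\text{where}\quad \ell=a_{0}+a_{1}x_{1}+\cdots+a_{n}x_{n}.
$$

\begin{remark}
\label{remark:poles}
Fix $e\geqslant 1$. The fractions $1/\ell(P)^{e}$ with $P\in\Gamma$
have pairwise different poles, so they are linearly independent over
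$\mathbb{C}$. In particular, we have $L(1)\ne 0$.
\end{remark}

Let $H_{t}$ be the matrix over $K$ with entries $L(fg)$, where $f$ and
$g$ run through the monomials in $x$ of degree at most $t$. It is a sum
of $|\Gamma|$ matrices of rank one. Hence there is a smallest integer
$k\geqslant 1$ such that
$$
\mathrm{rank}(H_{k})\leqslant k.
$$
Then $\mathrm{rank}(H_{t-1})\geqslant t$ for $t=1,\ldots,k$. In a
matrix of rank at least $t$, every non-zero minor of size $t-1$ is
contained in a non-zero minor of size $t$. Thus, starting from
$f_{1}=g_{1}=1$, we can successively choose monomials $f_{t}$ and
$g_{t}$ of degree at most $t-1$ such that
$$
\delta_{t}=\det\big(L(f_{r}g_{s})\big)_{1\leqslant r,s\leqslant t}\ne 0
\quad\text{for } t=1,\ldots,k.
$$

\begin{lemma}
\label{lemma:count}
We have $|\Gamma|\geqslant t(m+3-t)$ for $t=1,\ldots,k$.
\end{lemma}

\begin{proof}
For an element of $K$, let $\deg_{a_{0}}$ be the degree in $a_{0}$ of
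the numerator minus that of the denominator. Expanding in powers of
$1/a_{0}$, we get
$$
L(f)=\sum_{e\geqslant 0}\frac{(-1)^{e}}{a_{0}^{e+1}}
\sum_{P\in\Gamma}c_{P}f(P)\big(a_{1}x_{1}(P)+\cdots+a_{n}x_{n}(P)\big)^{e}.
$$
By \eqref{equation:relation}, the inner sum is zero when
$e+\deg(f)\leqslant m$. So $\deg_{a_{0}}L(f)\leqslant\deg(f)-m-2$, and
$$
\deg_{a_{0}}(\delta_{t})\leqslant
\sum_{r=1}^{t}\big(2(r-1)-m-2\big)=-t(m+3-t).
$$
On the other hand, the Cauchy--Binet formula expresses $\delta_{t}$ as
a $\mathbb{C}$-linear combination of the products
$\prod_{P\in S}1/\ell(P)$, where $S\subseteq\Gamma$ and $|S|=t$. Hence
$\delta_{t}\prod_{P\in\Gamma}\ell(P)$ is a non-zero polynomial, which
gives $\deg_{a_{0}}(\delta_{t})\geqslant-|\Gamma|$.
\end{proof}

\begin{corollary}
\label{corollary:k}
We have $k\leqslant\mu-1$ and $|\Gamma|>\mu k$. In particular,
$2k-2\leqslant m$.
\end{corollary}

\begin{proof}
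If $k\geqslant\mu$, then $t=\mu$ gives $|\Gamma|\geqslant\mu^{2}$,
which is false. So $k<\mu$, and $t=k$ gives
$|\Gamma|\geqslant k(2\mu-k)>\mu k$.
\end{proof}

It remains to construct the curve. For $u\in\mathbb{C}[x]$ and
$i=1,\ldots,n$, define $k\times k$ matrices over $K$ by
$$
G_{u}=\big(L(uf_{r}g_{s})\big)_{1\leqslant r,s\leqslant k},
\qquad G=G_{1},\qquad A_{i}=G^{-1}G_{x_{i}}.
$$
Here $G$ is invertible, because $\det(G)=\delta_{k}$. We write $I$ for
the identity matrix.

\begin{lemma}
\label{lemma:commute}
We have $G_{x_{i}x_{j}}=GA_{i}A_{j}$, so the matrices
$A_{1},\ldots,A_{n}$ commute. Moreover,
$$
a_{0}I+a_{1}A_{1}+\cdots+a_{n}A_{n}=0.
$$
\end{lemma}

\begin{proof}
The block matrix
$$
\begin{pmatrix} G & G_{x_{j}}\\ G_{x_{i}} & G_{x_{i}x_{j}}\end{pmatrix}
$$
is obtained from $H_{k}$ by taking the rows $f_{r}$, $x_{i}f_{r}$ and
the columns $g_{s}$, $x_{j}g_{s}$, possibly with repetitions. So its
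rank is at most $k$, which forces
$G_{x_{i}x_{j}}=G_{x_{i}}G^{-1}G_{x_{j}}=GA_{i}A_{j}$.

The entries of $a_{0}G+\sum_{i=1}^{n}a_{i}G_{x_{i}}$ are the sums
$\sum_{P\in\Gamma}c_{P}f_{r}(P)g_{s}(P)$. They vanish by
\eqref{equation:relation}, because $2k-2\leqslant m$.
\end{proof}

Thus, we can substitute $A=(A_{1},\ldots,A_{n})$ for $x$ in any
polynomial, and $\ell(A)=0$. Our curve will be the closure of the
algebraic set
$$
Z=\Big\{Q\in\mathbb{C}^{n}\ \Big\vert\ u(Q)=0
\text{ for every } u\in\mathbb{C}[x]\text{ such that } u(A)=0\Big\}.
$$

\begin{lemma}
\label{lemma:isolated}
The set $Z$ has no isolated points.
\end{lemma}

\begin{proof}
Suppose that $Q$ is an isolated point of $Z$. Take $v\in\mathbb{C}[x]$
that vanishes on $Z\setminus Q$ but not at $Q$. The polynomials
$v\cdot(x_{i}-x_{i}(Q))$ vanish on $Z$, so the matrices
$v(A)(A_{i}-x_{i}(Q)I)$ are nilpotent by the Nullstellensatz. Since
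they commute, the matrix
$$
\sum_{i=1}^{n}a_{i}v(A)\big(A_{i}-x_{i}(Q)I\big)=-\ell(Q)v(A)
$$
is nilpotent too. But $\ell(Q)$ is a non-zero element of $K$. Hence
$v^{k}(A)=0$, and so $v(Q)=0$, a contradiction.
\end{proof}

Let $\partial_{i}=\partial/\partial a_{i}$ act on matrices entry by
entry. The definition of $L$ gives
\begin{equation}
\label{equation:moments}
\partial_{i}G_{u}=\partial_{0}G_{x_{i}u}
\quad\text{for } u\in\mathbb{C}[x]\text{ and } i=1,\ldots,n.
\end{equation}

\begin{lemma}
\label{lemma:derivatives}
For $u\in\mathbb{C}[x]$ and $i=1,\ldots,n$, we have
$$
\partial_{i}G=\partial_{0}(GA_{i})\qquad\text{and}\qquad
\partial_{i}\big(u(A)\big)=A_{i}\,\partial_{0}\big(u(A)\big).
$$
\end{lemma}

\begin{proof}
The first equality is \eqref{equation:moments} for the polynomial $1$.
For the polynomial $x_{j}$, the equality \eqref{equation:moments} reads
$\partial_{i}(GA_{j})=\partial_{0}(GA_{i}A_{j})$ by
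Lemma~\ref{lemma:commute}, that is,
$$
(\partial_{i}G)A_{j}+G\,\partial_{i}A_{j}
=\partial_{0}(GA_{i})A_{j}+GA_{i}\,\partial_{0}A_{j}.
$$
The first terms cancel, so
$\partial_{i}A_{j}=A_{i}\,\partial_{0}A_{j}$. Since $A_{i}$ commutes
with every $A_{j}$, the Leibniz rule extends this to all monomials in
$A$, and hence to $u(A)$.
\end{proof}

\begin{lemma}
\label{lemma:contains}
The set $Z$ contains $\Gamma$.
\end{lemma}

\begin{proof}
Put $E_{u}=G_{u}-G\,u(A)$. Then $E_{u}$ is linear in $u$, and
$E_{1}=0$. By \eqref{equation:moments} and
Lemma~\ref{lemma:derivatives}, we have
$\partial_{0}E_{x_{i}u}=\partial_{i}E_{u}$. Induction on $e$ now gives
$\partial_{0}^{e}E_{u}=0$ whenever $\deg(u)\leqslant e$.

Suppose that $u(A)=0$ and $\deg(u)\leqslant e$. Then
$\partial_{0}^{e}G_{u}=0$. The upper left entry of this matrix is
$$
\partial_{0}^{e}L(u)=(-1)^{e}e!\sum_{P\in\Gamma}\frac{c_{P}u(P)}{\ell(P)^{e+1}},
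$$
so $u$ vanishes on $\Gamma$ by Remark~\ref{remark:poles}.
\end{proof}

\begin{lemma}
\label{lemma:degree}
A general hyperplane in $\mathbb{C}^{n}$ contains at most $k$ points of
$Z$.
\end{lemma}

\begin{proof}
Let $D\in\mathbb{C}[a]$ be a common denominator of the entries of
$A_{1},\ldots,A_{n}$. Take any linear form $y\in\mathbb{C}[x]$, and put
$$
\chi(a,T)=D^{k}\det\big(TI-y(A)\big)\in\mathbb{C}[a,T].
$$
Eliminating $a_{0}$, we can write
\begin{equation}
\label{equation:chi}
\chi\big(a,y(x)\big)\equiv\sum_{\alpha}a^{\alpha}u_{\alpha}(x)\pmod{\ell}
\end{equation}
in $\mathbb{C}[a,x]$, where
$a^{\alpha}=a_{1}^{\alpha_{1}}\cdots a_{n}^{\alpha_{n}}$ and
$u_{\alpha}\in\mathbb{C}[x]$. Substitute $A$ for $x$. Since
$\ell(A)=0$, the Cayley--Hamilton theorem gives
$$
\sum_{\alpha}a^{\alpha}u_{\alpha}(A)=0.
$$

We claim that every $u_{\alpha}(A)$ is zero. By
Lemma~\ref{lemma:derivatives}, the operator
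$\theta_{i}=\partial_{i}-A_{i}\partial_{0}$ sends $a^{\alpha}u(A)$ to
$\partial_{i}(a^{\alpha})u(A)$ for all $u\in\mathbb{C}[x]$. If the
claim fails, take $a^{\beta}$ of the largest degree with
$u_{\beta}(A)\ne 0$. Applying
$\theta_{1}^{\beta_{1}}\cdots\theta_{n}^{\beta_{n}}$ to the last sum,
we get $\beta_{1}!\cdots\beta_{n}!\,u_{\beta}(A)=0$, which is absurd.

Hence all $u_{\alpha}$ vanish on $Z$. Let $\Pi$ be a hyperplane
$b_{0}+b_{1}x_{1}+\cdots+b_{n}x_{n}=0$ with $D(b)\ne 0$. Then
\eqref{equation:chi} shows that $\chi(b,y(Q))=0$ for every
$Q\in Z\cap\Pi$. But $\chi(b,T)$ has degree exactly $k$. So every
linear form $y$ takes at most $k$ values on $Z\cap\Pi$. Since any $k+1$
distinct points are separated by some linear form, we have
$|Z\cap\Pi|\leqslant k$.
\end{proof}

Let $C$ be the closure of $Z$ in $\mathbb{P}^{n}$. It contains $\Gamma$
by Lemma~\ref{lemma:contains}. Its components have dimension at least
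one by Lemma~\ref{lemma:isolated}, so Lemma~\ref{lemma:degree} shows
that $C$ is a curve of degree at most $k$. Now
Corollary~\ref{corollary:k} gives $\deg(C)\leqslant\mu-1$ and
$$
|\Sigma\cap C|\geqslant|\Gamma|>\mu k\geqslant\mu\deg(C).
$$
This contradicts the hypothesis on $\Sigma$ and completes the proof of
Theorem~\ref{theorem:main}.

\begin{proof}[Proof of Theorem~\ref{theorem:Picoco}]
Choose an affine chart that contains $\Gamma$. On polynomials of degree
at most $m$, evaluation at any point of $\Gamma$ is a linear
combination of the evaluations at the other points. A general linear
combination of these relations has the form \eqref{equation:relation}
with all $c_{P}\ne 0$. Define $k$ as above.

Replacing $h$ by $\min\{h,m+3-h\}$, we may assume that
$2h\leqslant m+3$. Lemma~\ref{lemma:count} holds for any $m$, and it
gives $k\leqslant h-1$, so that $2k-2\leqslant m$. The construction of
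$C$ used nothing from Corollary~\ref{corollary:k} except this last
inequality. Hence $\Gamma$ lies on a curve of degree at most
$k\leqslant h-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba}
I.\,Banerjee, \emph{Error terms for the motives of discriminant
complements and a Cayley--Bacharach theorem}, arXiv:2403.07272.

\bibitem{Be83}
E.\,Bese, \emph{On the spannedness and very ampleness of certain line
bundles on the blow-ups of $\mathbb{P}^{2}_{\mathbb{C}}$ and
$\mathbb{F}_{r}$}, Math. Ann. \textbf{262} (1983), 225--238.

\bibitem{BiGeMi94}
A.\,Bigatti, A.\,Geramita, J.\,Migliore, \emph{Geometric consequences
of extremal behavior in a theorem of Macaulay}, Trans. Amer. Math. Soc.
\textbf{346} (1994), 203--235.

\bibitem{Ch10}
I.\,Cheltsov, \emph{Factorial threefold hypersurfaces}, J. Algebraic
Geom. \textbf{19} (2010), 781--791; arXiv:0803.3301.

\bibitem{CuFi96}
R.\,Curto, L.\,Fialkow, \emph{Solution of the truncated complex moment
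problem for flat data}, Mem. Amer. Math. Soc. \textbf{119} (1996),
no.~568.

\bibitem{DaGe88}
E.\,Davis, A.\,Geramita, \emph{Birational morphisms to
$\mathbb{P}^{2}$: an ideal-theoretic perspective}, Math. Ann.
\textbf{279} (1988), 435--448.

\bibitem{DaGeOr85}
E.\,Davis, A.\,Geramita, F.\,Orecchia, \emph{Gorenstein algebras and
the Cayley--Bacharach theorem}, Proc. Amer. Math. Soc. \textbf{93}
(1985), 593--597.

\bibitem{Di90}
A.\,Dimca, \emph{Betti numbers of hypersurfaces and defects of linear
systems}, Duke Math. J. \textbf{60} (1990), 285--298.

\bibitem{Gr76}
P.\,Griffiths, \emph{Variations on a theorem of Abel}, Invent. Math.
\textbf{35} (1976), 321--390.

\bibitem{Ha70}
R.\,Hartshorne, \emph{Ample subvarieties of algebraic varieties},
Lecture Notes in Math. \textbf{156}, Springer, 1970.

\bibitem{HePa99}
G.\,Henkin, M.\,Passare, \emph{Abelian differentials on singular
varieties and variations on a theorem of Lie--Griffiths}, Invent. Math.
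\textbf{135} (1999), 297--328.

\bibitem{Kl}
R.\,Kloosterman, \emph{Maximal families of nodal varieties with
defect}, arXiv:1310.0227.

\bibitem{LaMo09}
M.\,Laurent, B.\,Mourrain, \emph{A generalized flat extension theorem
for moment matrices}, Arch. Math. \textbf{93} (2009), 87--98.

\bibitem{LoPi95}
A.\,Lopez, G.\,Pirola, \emph{On the curves through a general point of a
smooth surface in $\mathbb{P}^{3}$}, Math. Z. \textbf{219} (1995),
93--106.

\bibitem{Pi}
N.\,Picoco, \emph{Geometry of points satisfying Cayley--Bacharach
conditions and applications}, arXiv:2201.01665.

\bibitem{We07}
M.\,Weimann, \emph{Trace et calcul r\'esiduel: une nouvelle version du
th\'eor\`eme d'Abel inverse. Formes ab\'eliennes}, Ann. Fac. Sci.
Toulouse Math. (6) \textbf{16} (2007), 397--424.

\end{thebibliography}

\end{document}
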